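\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{algo}{Algorithm}

\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bzer}{\mathbf{0}}
\newcommand{\bzeta}{{\boldsymbol\zeta}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\tilde{O}}
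\renewcommand{\Re}{\operatorname{Re}}

\title{Effective Asymptotics of Combinatorial Rational Diagonals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Melczer's thesis says that the dominant asymptotics of the
diagonal of a combinatorial rational function, of degree $d$ and height $h$ in $n$
variables, can be found in $\sO(hd^{4n+5})$ bit operations, given a minimal critical
point and some generic hypotheses. We give a short proof. Its analytic half rests on
one inequality satisfied by the singular variety, and its algorithmic half on one
lower bound for non-zero algebraic numbers. The argument also removes a Jacobian
hypothesis and lowers the cost to $\sO(hd^{4n}+hd^{3n+3})$.
\end{abstract}

\section{Introduction}

\begin{flushright}
\begin{minipage}{3.7in}\small
It has been written that the shortest and best way between two truths of the real
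domain often passes through the imaginary one.\\[1mm]
\hspace*{\fill}Jacques Hadamard, \emph{The Psychology of Invention}\\
\hspace*{\fill}\emph{in the Mathematical Field}
\end{minipage}
\end{flushright}

A finite description of a sequence is most useful when the growth of the sequence can
be computed from it. Binomial sums, and many lattice path counts, are described as the
\emph{diagonal} $(f_{k,\dots,k})_{k\ge0}$ of a rational power series
\[ F(\bz)=\frac{G(\bz)}{H(\bz)}=\sum_{\mathbf i\in\mathbb N^n}f_{\mathbf i}\,\bz^{\mathbf i}. \]
Analytic combinatorics in several variables (ACSV) ties the growth of the diagonal to
certain zeros of $H$, the minimal critical points. Melczer~\cite[Chapter~8]{Mel17},
building on joint work with Salvy~\cite{MS16}, turned this into an algorithm with a
complexity bound. We prove the following version of his theorem; the precise statement
is Theorem~\ref{thm:main}.

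\begin{theorem*}
Let $G,H\in\Z[\bz]$ have degree at most $d$ and coefficients bounded by $2^h$. If $F$
is combinatorial, has a minimal critical point, and meets two generic conditions, then
an exact formula for the dominant asymptotics of $f_{k,\dots,k}$ can be computed
probabilistically in $\sO(hd^{4n}+hd^{3n+3})$ bit operations. The constants in the
formula can be evaluated to $\kappa$ bits in $\sO(d^n\kappa+hd^{3n+3})$ bit operations.
\end{theorem*}

\subsection*{Previous work}

The two bounds in~\cite{Mel17} are $\sO(hd^{4n+5})$ and $\sO(d^{n+1}\kappa+hd^{3n+3})$.
The proof there takes its asymptotic formula from the multivariate residue theory of
Baryshnikov, Pemantle and Wilson~\cite{BP11,PW13}. It then builds separate routines for
the signs of coordinates, their annihilating polynomials, equality of coordinates,
equality of moduli, and the adjunction of new quantities to a solved system.

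The journal version of Melczer and Salvy~\cite{MS21} obtains
$\sO(hd^{4n+1}+h^3d^{3n+3})$ and $\sO(d^n\kappa+h^3d^{3n+3})$. It presents the analysis
through the more elementary surgery method of Pemantle and Wilson~\cite{PW02}, and again
develops a toolkit of symbolic and numerical routines. See~\cite{Mel21} for a textbook
account and~\cite{HLMSW23} for a rigorous implementation.

We keep the outline of the algorithm in~\cite{MS16,Mel17}, including its test for
minimality along a line segment, which rests on the multivariate Pringsheim
theorem~\cite[Theorem~3.16]{PW08}. Our residue computation is a form of the surgery
method. We also claim no novelty for the comparison of gradients in
Lemma~\ref{lem:torus}(iii): it is close to~\cite[Proposition~3.12]{PW08}, and
\cite{MS21} shows that a minimal critical point stays critical when its coordinates are
replaced by their moduli. Deciding equalities numerically from an a priori gap is an
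old idea, used by Canny~\cite{Can88} for polynomial systems and by Gourdon and
Salvy~\cite{GS96} for univariate asymptotics.

\subsection*{Original contributions}

The proof is shortened in two places.

\paragraph{One inequality.} Near a minimal point, every zero $\bz$ of $H$ satisfies
$H(|z_1|,\dots,|z_n|)\le0$. To first order, this says that all singularities on the
torus of a minimal critical point are critical, so they are finite in number. To second
order, it says that their Hessians have positive definite real part. Univariate residues
and a convergent Gaussian integral then give the asymptotics. We quote no asymptotic
theorem of ACSV and no stationary phase theorem.

\paragraph{One gap bound.} Each question that the algorithm asks concerns a quadratic
binomial in at most three solutions of a polynomial system. Liouville's inequality gives
the precision needed for all of them at once. Outside the quoted solver and root finder,
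we compute no resultant, gcd, Graeffe polynomial or annihilating polynomial. The output
is formed by substitution.

\medskip
Beyond textbook facts, we quote four general results: a polynomial system solver, the
arithmetic B\'ezout inequality, univariate root isolation, and multipoint evaluation.
The proof in~\cite{Mel17} uses all four as well.

\subsection*{Organization}

Section~\ref{sec:main} states the algorithm and the theorem. Section~\ref{sec:analysis}
derives the asymptotic formula, Section~\ref{sec:complexity} bounds the cost, and
Section~\ref{sec:generic} checks that the hypotheses are generic.

\section{Main Algorithm and Results}\label{sec:main}

\subsection{Complexity Measurements}

The \emph{height} of an integer polynomial is the logarithm of the largest absolute
value of a coefficient. Logarithms are in base~2. Throughout, $G,H\in\Z[z_1,\dots,z_n]$
are coprime, of degree at most $d$ and height at most $h$, where $d\ge2$ and $h\ge1$. We
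choose their common sign so that $H(\bzer)>0$, and put
\[ D=d^n,\qquad m=n-1. \]
The notation $\sO(g)$ means $O(g\log^cg)$ for an absolute constant $c$. Powers of $n$
and $\log d$ thus disappear from any bound containing $D$. A polynomial of degree $d$
in $\bz$ has at most $\prod_{j=1}^n(1+d/j)\le 2D$ terms.

\subsection{Kronecker Representation}

Consider a system of $r$ integer polynomials in $r$ unknowns, with heights at most
$h_0\ge1$ and degrees at most $d_1,\dots,d_r\ge2$, and let $N=d_1\cdots d_r$. A complex
solution is \emph{regular} if the Jacobian matrix is invertible there. By B\'ezout's
theorem there are at most $N$ regular solutions. A \emph{Kronecker representation} of
them is a square-free $P\in\Z[u]$, together with $Q_1,\dots,Q_r\in\Z[u]$, such that
\[ u\mapsto\bigl(Q_1(u)/P'(u),\dots,Q_r(u)/P'(u)\bigr) \]
is a bijection from the roots of $P$ to the regular solutions.

\begin{proposition}[{Safey El Din and Schost~\cite[Theorem~1]{SS18}, one block of variables}]
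\label{prop:solve}
Suppose the system is evaluated by a straight-line program of length $L$ with constants
of height at most $h_0$. There is an algorithm using
$\sO\bigl(h_0N^2(L+\max_i d_i)\bigr)$ bit operations which, with probability at least
$21/32$, returns a Kronecker representation of the regular solutions, of degree at most
$N$ and height $\sO(h_0N)$. Otherwise it fails or returns a representation of smaller
degree.
\end{proposition}

Repeating the algorithm a fixed number of times and keeping the largest degree brings
the success probability as close to $1$ as desired. This is our only use of randomness.

\subsection{Assumptions for Asymptotics}

Write $|\bz|=(|z_1|,\dots,|z_n|)$ and $T(\bw)=\{\bz:|\bz|=|\bw|\}$, and call a point
\emph{positive} if it lies in $\R_{>0}^n$. Let $\mV$ be the zero set of $H$, and $\mD$
the open domain of convergence of $F$. A fraction in lowest terms is singular at every
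zero of its denominator. Hence, by Cauchy's estimates, $\bz\in\mD$ exactly when the
closed polydisk with radii $|\bz|$ misses $\mV$, and $\mD$ is also the domain of
convergence of $1/H$. Like every such domain, it is logarithmically convex. The points
of $\mV\cap\partial\mD$ are called \emph{minimal}.

We call $F$ \emph{combinatorial} if all but finitely many non-zero coefficients of $F$,
or of $1/H$, have the same sign. This covers both definitions used in~\cite{Mel17}.

Let $\vartheta_j=z_j\,\partial/\partial z_j$ and define
\[ L_j=\vartheta_j-\vartheta_n,\qquad \lambda=\vartheta_nH,\qquad
   \mH=\frac1\lambda\,\bigl(L_iL_jH\bigr)_{1\le i,j\le m}. \]
A \emph{critical point} is a solution with non-zero coordinates of
\begin{equation}\label{eq:crit} H=L_1H=\dots=L_mH=0. \end{equation}
It is \emph{nondegenerate} if $\det\mH\ne0$ there (for $n=1$ the determinant is $1$).
At a critical point, $\mH$ is the Hessian matrix used in~\cite{Mel17}. With the labels
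of that work, our assumptions are:
\begin{itemize}
\item[(A0)] some critical point is minimal;
\item[(A1)] $\nabla H$ vanishes nowhere on $\mV$;
\item[(A3)] every minimal critical point is nondegenerate.
\end{itemize}
By (A1), $\lambda\ne0$ at critical points. The thesis makes two further assumptions:
(A2), that $G$ is non-zero at some minimal critical point, and (J1), that all solutions
of~\eqref{eq:crit} together with $H(t\bz)=0$ are regular.

\subsection{Asymptotics in the Combinatorial Case}

Let $Z$ be the set of regular solutions $\bz$ of~\eqref{eq:crit}. Let $Z^+$ be the set
of regular solutions $(\bz,t)$ of~\eqref{eq:crit} together with $H(t\bz)=0$. The
Jacobian of the second system is block triangular, so
\begin{equation}\label{eq:Zplus}
Z^+=\{(\bz,t):\bz\in Z\text{ and $t$ is a simple root of }H(t\bz)\}.
\end{equation}

\begin{algo}\leavevmode
\begin{enumerate}
\item Compute a Kronecker representation $P,Q_1,\dots,Q_n$ of $Z$, and one of $Z^+$.
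\item Find the positive $\bw\in Z$ for which no $(\bw,t)\in Z^+$ has $|t|<1$.
\item Let $U$ list the roots of $P$ whose points $\bzeta\in Z$ satisfy $|\bzeta|=\bw$.
\item For $q$ of degree at most $d$, put $\widehat q=(P')^d\,q(Q_1/P',\dots,Q_n/P')\in\Z[u]$.
Let $\Delta_0=1,\Delta_1,\dots,\Delta_m$ be the leading principal minors of the matrix
$(\widehat{L_iL_jH})$. Return $P$, $U$ and
\[ A=-\frac{\widehat G}{\widehat\lambda},\qquad
   B=B_1\cdots B_m\ \text{ with }\ B_j=\frac{\widehat\lambda\,\Delta_{j-1}}{\Delta_j},\qquad
   C=\frac{(P')^n}{Q_1\cdots Q_n}. \]
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Let $F$ be combinatorial and satisfy (A0), (A1) and (A3). The probabilistic algorithm
above can be run in $\sO(hD^4+hd^3D^3)$ bit operations. It outputs $A,B,C\in\Z(u)$, a
square-free $P\in\Z[u]$, and isolating disks for a set $U$ of roots of $P$ in bijection
with the minimal critical points. On $U$ the modulus $|C|$ is a constant $\rho$, and
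\begin{equation}\label{eq:main}
f_{k,\dots,k}=(2\pi k)^{(1-n)/2}\Biggl(\sum_{u\in U}A(u)\sqrt{B(u)}\;C(u)^k
+O\Bigl(\frac{\rho^k}{k}\Bigr)\Biggr).
\end{equation}
Each $B_j(u)$ has positive real part, and $\sqrt{B(u)}$ is the product of their
principal square roots. The values of $A$, $B$, $C$ and the $B_j$ on $U$ can be found
to precision $2^{-\kappa}$ in $\sO(D\kappa+hd^3D^3)$ bit operations.
\end{theorem}

Under (A2) some term of the sum is non-zero, so the error can be written as a factor
$1+O(1/k)$ on each term. In~\cite{Mel17} this factor is printed outside the sum. That
form follows from~\eqref{eq:main} along any sequence of $k$ for which the sum has order
$\rho^k$, and so for all $k$ if exactly one term is non-zero. When terms cancel it must
be read termwise, as the next example shows.

\begin{example}
Take $H=1-x^2-y^2$ and $G=1+xy(4x^2y^2-1)$. The series $1/H$ has non-negative
coefficients, and (A0)--(A3) and (J1) hold. The four critical points
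$(\pm2^{-1/2},\pm2^{-1/2})$ are minimal, with $A=1$, $B=1/4$ and $C=\pm2$. The sum
in~\eqref{eq:main} is therefore $2^k+(-2)^k$, which agrees with the exact values
\[ f_{2j,2j}=\binom{2j}{j},\qquad f_{2j+1,2j+1}=\frac2j\binom{2j-2}{j-1}\qquad(j\ge1). \]
A factor $1+O(1/k)$ outside the sum would force the sum at $k=2j+1$ to be asymptotic to
a non-zero multiple of $4^j/j$. No finite sum of exponentials behaves in this way.
\end{example}

\section{The Smooth Combinatorial Case}\label{sec:analysis}

We now derive the asymptotics, under the hypotheses of Theorem~\ref{thm:main}.

\subsection*{Step 1: Compare a Singularity with its Modulus}

\begin{lemma}\label{lem:line}
A positive point $\bx$ lies in $\mD$ if and only if $H(t\bx)\ne0$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $F^+$ be one of $\pm F,\pm1/H$ with only
finitely many negative coefficients. The rational function $F^+(t\bx)$ has eventually
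non-negative Taylor coefficients and no pole in $[0,1]$. By Pringsheim's theorem its
radius of convergence exceeds $1$. The series $F^+$ thus converges absolutely at $t\bx$
for some $t>1$.
\end{proof}

Write $\nabla_{\log}H=(\vartheta_1H,\dots,\vartheta_nH)$.

\begin{lemma}\label{lem:torus}
Let $\bzeta$ be a minimal point with non-zero coordinates, and let $\bw=|\bzeta|$.
\begin{enumerate}
\item[(i)] At $t=1$ the polynomial $H(t\bw)$ vanishes and has negative derivative.
\item[(ii)] When $|\bz|$ is near $\bw$, we have $\bz\in\mD$ if and only if $H(|\bz|)>0$.
In particular,
\begin{equation}\label{eq:key}
H(|\bz|)\le0\quad\text{for all $\bz\in\mV$ with $|\bz|$ near $\bw$.}
\end{equation}
\item[(iii)] The non-zero vectors $\nabla_{\log}H(\bzeta)$ and $\nabla_{\log}H(\bw)$ are
proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\bw\in\partial\mD$, the box $\prod_j[0,w_j)$ lies in $\mD$, and $H>0$ on it.
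As $\bw\notin\mD$, Lemma~\ref{lem:line} gives $H(\bw)=0$. Each partial derivative of
$H$ at $\bw$ is therefore at most $0$, and by (A1) one of them is negative.

(ii) For some $\epsilon>0$, the polynomial $H(t\bw)$ is positive on $[0,1-\epsilon]$ and
has negative derivative on $[1-\epsilon,1]$. Both properties persist for $H(t\bx)$ when
$\bx$ is positive and near $\bw$. For such $\bx$, the polynomial $H(t\bx)$ has no root
in $[0,1]$ exactly when $H(\bx)>0$. Apply Lemma~\ref{lem:line} to $\bx=|\bz|$.

(iii) Suppose $\bv\in\C^n$ and $\nabla_{\log}H(\bzeta)\cdot\bv=0$. By (A1), some smooth
path in $\mV$ passes through $\bzeta$ with velocity $(\zeta_1v_1,\dots,\zeta_nv_n)$.
By~\eqref{eq:key}, $H(|\bz|)$ has a local maximum at $\bzeta$ along this path, so its
derivative $\nabla_{\log}H(\bw)\cdot\Re\bv$ is zero. The same holds for $i\bv$, whence
$\nabla_{\log}H(\bw)\cdot\bv=0$.
\end{proof}

\subsection*{Step 2: Determine the Minimal Critical Points}

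Around a critical point $\bzeta$ we use the coordinates $(\bx,s)\in\C^m\times\C$ given by
\[ \bzeta[\bx,s]=\bigl(\zeta_1e^{x_1},\dots,\zeta_me^{x_m},\,\zeta_ne^{s-x_1-\dots-x_m}\bigr). \]
In these coordinates $z_1\cdots z_n=\zeta_1\cdots\zeta_ne^s$, while
$\partial/\partial x_j=L_j$ and $\partial/\partial s=\vartheta_n$. The Jacobian
determinant of~\eqref{eq:crit} at $\bzeta$ is thus $\pm\lambda^n\det\mH$, so
\begin{equation}\label{eq:regular}
\text{a critical point is nondegenerate if and only if it lies in $Z$.}
\end{equation}
By the implicit function theorem, $\mV$ is given near $\bzeta$ by
\[ s=\psi_\bzeta(\bx)=-\tfrac12\,\bx^T\mH(\bzeta)\,\bx+O(\|\bx\|^3). \]

\begin{proposition}\label{prop:points}
There is exactly one positive minimal critical point $\bw$, and $\lambda(\bw)<0$. The
set $E$ of all minimal critical points equals $\mV\cap T(\bw)$, and is contained in the
finite set $Z$. For each $\bzeta\in E$ the matrix $\Re\mH(\bzeta)$ is positive definite.
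\end{proposition}

\begin{proof}
Let $\bw$ be the coordinatewise modulus of any minimal critical point. A point of $\mV$
with non-zero coordinates is critical when $\nabla_{\log}H$ is proportional to
$(1,\dots,1)$. So Lemma~\ref{lem:torus} shows first that $\bw$ is a minimal critical
point, and then that every $\bzeta\in\mV\cap T(\bw)$ is one. These points lie in $Z$ by
(A3) and~\eqref{eq:regular}. The derivative in Lemma~\ref{lem:torus}(i) is
$n\lambda(\bw)$, so $\lambda(\bw)<0$.

It follows that, for small real $\ba$ and $s$, the number $H(\bw[\ba,s])$ has the sign
of $\psi_\bw(\ba)-s$. Since $|\bzeta[\bx,s]|=\bw[\Re\bx,\Re s]$,
inequality~\eqref{eq:key} becomes
\[ \Re\psi_\bzeta(\ba+i\bb)\ge\psi_\bw(\ba)\qquad\text{for small }\ba,\bb\in\R^m. \]
Write $\mH(\bzeta)=R+iS$ with $R$ and $S$ real. Comparing quadratic terms gives
\[ \ba^T\bigl(\mH(\bw)-R\bigr)\ba+2\,\ba^TS\bb+\bb^TR\bb\ge0
   \qquad\text{for all }\ba,\bb\in\R^m. \]
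In particular $\bb^TR\bb\ge0$. If $\bb^TR\bb=0$, then $(\bzer,\bb)$ minimizes this form,
so the gradient vanishes there: $S\bb=R\bb=\bzer$. Thus $\mH(\bzeta)\bb=\bzer$, and
$\bb=\bzer$ by (A3). Hence $R$ is positive definite.

Taking $\bzeta=\bw$, we get $\psi_\bw(\ba)<0$ for small real $\ba\ne\bzer$. A positive
point $\bw[\ba,s]\ne\bw$ of $\overline\mD$ near $\bw$ has $H\ge0$, hence
$s\le\psi_\bw(\ba)$, hence $s<0$. So $\bw$ is a strict local maximizer of $z_1\cdots z_n$
among the positive points of $\overline\mD$. By logarithmic convexity it is the unique
global maximizer. Therefore all minimal critical points have the same modulus $\bw$.
\end{proof}

\begin{corollary}\label{cor:test}
A positive point $\bx\in Z$ equals $\bw$ if and only if no $(\bx,t)\in Z^+$ has $|t|<1$.
\end{corollary}

\begin{proof}
If $|t|<1$ then $t\bw\in\mD$, so $H(t\bw)\ne0$. Now let $\bx\ne\bw$, and let $\tau\le1$
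be the least positive root of $H(t\bx)$. By Lemma~\ref{lem:line}, $t\bx\in\mD$ for
$0<t<\tau$, so $\tau\bx$ is minimal. As $\bx$ is not minimal, $\tau<1$.
Lemma~\ref{lem:torus}(i), applied to $\tau\bx$, shows that $\tau$ is a simple root.
Thus $(\bx,\tau)\in Z^+$ by~\eqref{eq:Zplus}.
\end{proof}

\subsection*{Step 3: Compute Residues}

Let $\rho=(w_1\cdots w_n)^{-1}$. For $\bt\in(\R/2\pi\Z)^m$ and $y\in\C$, put
\[ \bz(\bt,y)=\bigl(w_1e^{i\theta_1},\dots,w_me^{i\theta_m},\,
   y\,w_ne^{-i(\theta_1+\dots+\theta_m)}\bigr). \]
Because $\lambda(\bw)<0$, Lemma~\ref{lem:torus}(ii) places this point in $\mD$ when $|y|$
is slightly below $1$, and so whenever $|y|<1$. Integrating the series of $F$ term by
term gives
\begin{equation}\label{eq:cauchy}
f_{k,\dots,k}=\frac{\rho^k}{(2\pi)^m}\int c_k(\bt)\,d\bt,
\qquad\text{where}\quad c_k(\bt)=[y^k]\,F(\bz(\bt,y)).
\end{equation}
By Proposition~\ref{prop:points}, the only zeros of $H(\bz(\bt,y))$ with $|y|\le1$ are
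the finitely many pairs $(\bt_\bzeta,y_\bzeta)$ that represent the points $\bzeta\in E$.
They are simple in $y$, since $y\,\partial H/\partial y=\lambda$. The nearby zeros form
the sheets
\[ y=y_\bzeta\,e^{\phi_\bzeta(\bt-\bt_\bzeta)},
   \qquad\text{where}\quad\phi_\bzeta(\bt)=\psi_\bzeta(i\bt). \]
Let $a_\bzeta(\bt-\bt_\bzeta)$ be the value of $-G/\lambda$ along the sheet of $\bzeta$.

Fix any $\bt_0$, and choose $\gamma>1$ so that $H(\bz(\bt_0,y))\ne0$ for $1<|y|\le\gamma$.
By Rouch\'e's theorem, for $\bt$ in a small closed ball about $\bt_0$, the zeros in
$|y|\le\gamma$ are those on the sheets with $\bt_\bzeta=\bt_0$, and none has
$|y|=\gamma$. The residue theorem on $|y|=\gamma$ gives, uniformly on this ball,
\[ c_k(\bt)=\sum_{\bzeta:\ \bt_\bzeta=\bt_0}y_\bzeta^{-k}\,a_\bzeta(\bt-\bt_0)\,
   e^{-k\phi_\bzeta(\bt-\bt_0)}+O(\gamma^{-k}). \]
Take disjoint open balls of a small radius $\epsilon$ about the distinct $\bt_\bzeta$.
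Their complement is compact, so it is covered by finitely many balls on which the sum is
empty. Since $y_\bzeta/\rho=\zeta_1\cdots\zeta_n$, Equation~\eqref{eq:cauchy} becomes,
for some $\gamma>1$,
\begin{equation}\label{eq:laplace}
f_{k,\dots,k}=\sum_{\bzeta\in E}\frac{(\zeta_1\cdots\zeta_n)^{-k}}{(2\pi)^m}
\int_{\|\bt\|<\epsilon}a_\bzeta(\bt)\,e^{-k\phi_\bzeta(\bt)}\,d\bt
+O\bigl((\rho/\gamma)^k\bigr).
\end{equation}

\subsection*{Step 4: Find Asymptotics using Laplace's Method}

Fix $\bzeta\in E$, and expand $a_\bzeta=a_0+a_1+\cdots$ and
$\phi_\bzeta=\phi_2+\phi_3+\cdots$ into homogeneous parts. Here
$\phi_2=\frac12\bt^T\mH(\bzeta)\bt$. By Proposition~\ref{prop:points}, if $\epsilon$ is
small then $\Re\phi_2$ and $\Re\phi_\bzeta$ are both at least $c\|\bt\|^2$ on the ball,
for some $c>0$. Taylor's formula for the exponential, on the segment from $-k\phi_2$ to
$-k\phi_\bzeta$, gives
\[ a_\bzeta e^{-k\phi_\bzeta}=(a_0+a_1-ka_0\phi_3)\,e^{-k\phi_2}
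+O\Bigl(\bigl(\|\bt\|^2+k\|\bt\|^4+k^2\|\bt\|^6\bigr)e^{-ck\|\bt\|^2}\Bigr). \]
The terms containing $a_1$ and $\phi_3$ are odd, so they integrate to zero. The error
integrates to $O(k^{-m/2-1})$. In the remaining term we may replace the ball by $\R^m$,
with an exponentially small error.

Now integrate $e^{-k\phi_2}$ over $\theta_1$ by completing the square. This produces the
principal square root of $2\pi/(kp_1)$, where $p_1=\mH_{1,1}(\bzeta)$ has positive real
part, times the Gaussian attached to the Schur complement of $p_1$. The result is
$O(e^{-ck(\theta_2^2+\dots+\theta_m^2)})$, so the Schur complement again has positive
definite real part. By induction,
\[ \int_{\R^m}e^{-k\phi_2}\,d\bt=\Bigl(\frac{2\pi}{k}\Bigr)^{m/2}\prod_{j=1}^mp_j^{-1/2},
   \qquad\Re p_j>0, \]
where the pivot $p_j$ is the ratio of the leading principal minors of $\mH(\bzeta)$ of
orders $j$ and $j-1$. Substituting in~\eqref{eq:laplace} proves the following.

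\begin{proposition}\label{prop:asm}
With principal square roots,
\[ f_{k,\dots,k}=(2\pi k)^{-m/2}\Biggl(\sum_{\bzeta\in E}\frac{-G(\bzeta)}{\lambda(\bzeta)}\,
(\zeta_1\cdots\zeta_n)^{-k}\prod_{j=1}^mp_j(\bzeta)^{-1/2}
+O\Bigl(\frac{\rho^k}{k}\Bigr)\Biggr). \]
\end{proposition}

\section{Algorithm Correctness and Complexity}\label{sec:complexity}

\subsection{A Gap Bound}

Let $\hat h$ be the absolute logarithmic Weil height of an algebraic number or affine
point~\cite[Section~1.5]{BG06}. Let $\|q\|_1$ be the sum of the absolute values of the
coefficients of $q$. For a system as in Proposition~\ref{prop:solve}, put
\[ \sigma=h_0\sum_{i=1}^r\frac1{d_i}+r\log(r+1). \]

\begin{proposition}[{Arithmetic B\'ezout inequality~\cite{KPS01}, \cite[Lemma~2.8]{DOSS19}}]
\label{prop:bezout}
The Weil heights of the isolated solutions of the system sum to at most $N\sigma$.
\end{proposition}

The quoted lemma bounds the sum of the canonical heights of all components of the
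solution set. These are non-negative, and for a point the canonical height is the Weil
height.

\begin{lemma}\label{lem:gap}
Let $\bp_1,\dots,\bp_\ell$ be regular solutions of the system, and let
$\alpha=q(\bp_1,\dots,\bp_\ell)$ for an integer polynomial $q$ of degree at most $e$.
If $\alpha\ne0$ then
\[ \bigl|\log|\alpha|\bigr|\le N^\ell\bigl(\log\|q\|_1+e\ell\sigma\bigr). \]
\end{lemma}

\begin{proof}
Suppose $\bp_i$ has $\nu_i$ Galois conjugates. They are regular solutions of equal
height, so $\nu_i\le N$ and $\nu_i\hat h(\bp_i)\le N\sigma$. The degree of $\alpha$ is
at most $\nu_1\cdots\nu_\ell$. The triangle inequality at each place gives
$\hat h(\alpha)\le\log\|q\|_1+e\sum_i\hat h(\bp_i)$. Now apply Liouville's inequality
$\bigl|\log|\alpha|\bigr|\le\deg(\alpha)\,\hat h(\alpha)$.
\end{proof}

\subsection{Univariate Polynomial Algorithms}

\begin{proposition}[{\cite[Theorem~5]{MSW15}, \cite[Theorem~10]{KS15}}]\label{prop:uni}
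Let $R\in\Z[u]$ have degree at most $N$ and height at most $\eta$.
\begin{enumerate}
\item[(i)] If $R$ is square-free, its roots can be isolated, and the isolating disks
refined to radius $2^{-\kappa}$, in $\sO(N^3+N^2\eta+N\kappa)$ bit operations.
\item[(ii)] The values of $R$ at $N$ points of modulus at most $2^\Gamma$, with
$\Gamma\ge1$, can be found to precision $2^{-\kappa}$ in $\sO(N(\kappa+\eta+N\Gamma))$
bit operations, from $\sO(\kappa+\eta+N\Gamma)$ bits of each point.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:eval}
Let $P,R_1,R_2\in\Z[u]$ have degrees at most $\delta$ and heights at most $\eta$, where
$\eta\ge\delta\ge2$, and let $P$ be square-free of degree $N$. The values of $R_1/R_2$,
on any set of roots of $P$ where $R_2\ne0$, can be found to precision $2^{-\kappa}$ in
$\sO(N\kappa+\delta^2\eta)$ bit operations.
\end{lemma}

\begin{proof}
Let $c$ be the leading coefficient of $P$, and $S_i$ the remainder of $c^\delta R_i$
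modulo $P$. Then $S_i\in\Z[u]$ has degree below $N$ and height $O(\delta\eta)$, and fast
division finds it in $\sO(\delta^2\eta)$ bit operations~\cite[Section~9.1]{GG13}. At a
root $u$ of $P$ we have $S_i(u)=c^\delta R_i(u)$. Apply Lemma~\ref{lem:gap} to the single
equation $P=0$, with $d_1=\delta$ and $q=R_i$. It shows that $S_i(u)=0$ or
$\bigl|\log|S_i(u)|\bigr|=O(\delta\eta)$. So it is enough to compute $S_1(u)$ and
$S_2(u)$ to $\kappa+O(\delta\eta)$ bits and divide. Since $|u|\le2^{\eta+1}$,
Proposition~\ref{prop:uni} does this within the stated cost.
\end{proof}

\subsection{Correctness and Complexity of the Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that step~1 succeeds, stopping any run that exceeds the time bound. By
Corollary~\ref{cor:test}, step~2 finds the point $\bw$ of Proposition~\ref{prop:points}.
By that proposition, $U$ corresponds to $E$. If $u\in U$ corresponds to $\bzeta$, then
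\[ A(u)=-G(\bzeta)/\lambda(\bzeta),\qquad B_j(u)=1/p_j(\bzeta),\qquad
   C(u)=1/(\zeta_1\cdots\zeta_n), \]
and no denominator in step~4 vanishes at $u$. Thus~\eqref{eq:main} is
Proposition~\ref{prop:asm}. It remains to count bit operations.

\emph{Step 1.} Both systems have $h_0=h+\log d$ and straight-line programs of length
$\sO(D)$. We can take $N=D$ for $Z$, and $N=2dD$ for $Z^+$.
Proposition~\ref{prop:solve} gives representations of heights $\sO(hD)$ and $\sO(hdD)$
respectively, at a cost of $\sO(hd^2D^3)$.

\emph{Steps 2 and 3.} The sets $Z$ and $Z^+$ are closed under complex conjugation, and
$Z^+$ projects into $Z$. So every test concerns the vanishing or the sign of a number
$\alpha$ covered by Lemma~\ref{lem:gap}, with $e\le2$ and $\|q\|_1=2$. The lemma gives
an explicit $b$ such that $\alpha=0$ or $|\alpha|\ge2^{-b}$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
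Test & $\alpha$ & Points involved & $b$\\\hline
$x_j$ is real and positive & $x_j-\bar x_j$,\ \ $x_j+\bar x_j$ & two of $Z$ & $\sO(hD^2)$\\
compare real $x_j$ and $x'_j$ & $x_j-x'_j$ & two of $Z$ & $\sO(hD^2)$\\
$|t|<1$ & $t\bar t-1$ & two of $Z^+$ & $\sO(hd^2D^2)$\\
$|\zeta_j|=w_j$ & $\zeta_j\bar\zeta_j-w_j^2$ & three of $Z$ & $\sO(hD^3)$
\end{tabular}
\end{center}
The same lemma bounds all coordinates by $2^{N\sigma}$. Each test is therefore decided
exactly from $\sO(b)$ bits of the coordinates, in $\sO(b)$ bit operations. By
Lemma~\ref{lem:eval}, computing all points of $Z$ to $\sO(hD^3)$ bits costs $\sO(hD^4)$,
and computing all points of $Z^+$ to $\sO(hd^2D^2)$ bits costs $\sO(hd^3D^3)$.

For step~2, list the positive points of $Z$, and also the positive $\bx$ that occur in
some $(\bx,t)\in Z^+$ with $|t|<1$. Sort both lists lexicographically, and merge them to
find the point missing from the second. This takes $\sO(dD)$ tests of the first three
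kinds. Step~3 takes at most $nD$ tests of the last kind. Together the tests cost
$\sO(hd^3D^3+hD^4)$.

\emph{Step 4.} The polynomials $q=G,\lambda,L_iL_jH$ have degree at most $d$ and height
at most $h+2\log d$. Each $\widehat q$ is a linear combination, with the coefficients of
$q$, of at most $2D$ products of $d$ factors taken from $P',Q_1,\dots,Q_n$. So it has
degree at most $dD$ and height $\sO(hdD)$, and fast multiplication computes it in
$\sO(hd^2D^3)$ bit operations. Using a division-free determinant algorithm~\cite{Ber84},
the minors and the output take $n^{O(1)}$ further ring operations, which multiply
degrees and heights by $n^{O(1)}$.

\emph{Refinement.} The numerators and denominators of $A$, $B$, $C$ and the $B_j$ thus
have degree $\sO(dD)$ and height $\sO(hdD)$, while $\deg P\le D$. Lemma~\ref{lem:eval}
evaluates these functions on $U$ in $\sO(D\kappa+hd^3D^3)$ bit operations.
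\end{proof}

\section{Genericity Results}\label{sec:generic}

Genericity of the assumptions is shown in~\cite{Mel17} with multivariate resultants. It
also follows quickly from~\eqref{eq:regular}.

\begin{proposition}
Fix positive degrees for $G$ and $H$. For coefficients outside a proper algebraic set,
(A1) holds, every critical point is nondegenerate, and $G$ vanishes at no critical point.
\end{proposition}

\begin{proof}
Regard $H$ as a function of $\bz\in\C^n$ and of the coefficients. Regard
$(H,L_1H,\dots,L_mH)$ and $(G,H,L_1H,\dots,L_mH)$ in the same way, for
$\bz\in(\C^*)^n$. Differentiate with respect to the constant terms and, for the last two
maps, the coefficients of $z_1,\dots,z_m$ in $H$. This gives triangular matrices with
diagonal entries among $1,z_1,\dots,z_m$, so all three maps are submersions. By the
algebraic form of Sard's theorem, for coefficients outside a proper algebraic set, zero
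is a regular value of each map as a function of $\bz$ alone. For the first map this is
(A1). For the second it is nondegeneracy, by~\eqref{eq:regular}. The third has $n+1$
components in $n$ variables, so it has no zero.
\end{proof}

\end{document}
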